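\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{thmA}{THEOREM A}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Head}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\begin{document}

\title[Navarro's Theorem on Head Characters]{A Short Proof of Navarro's Theorem on Head Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain Navarro's description of the fields of values of the head characters of a finite solvable group from elementary Clifford theory.
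\end{abstract}

\maketitle

\section{Introduction}

Every finite solvable group $G$ has a single conjugacy class of nilpotent self-normalizing subgroups, its {\sl Carter subgroups} (\cite{C61}). In \cite{Is22}, I.~M.~Isaacs singled out a set $\Head(G)\subseteq\Irr(G)$ of {\sl head characters}, and showed that it has the same size as the set $\Lin(C)$ of linear characters of a Carter subgroup $C$. G.~Navarro placed this result and the solvable case of the McKay conjecture in a common framework (\cite{N22}), and later found the fields of values $\Q(\chi)$ of the head characters (Theorems A and 3.1 of \cite{N25}).

The aim of this note is a simpler proof of that last theorem. We write $\Q_n$ for the $n$-th cyclotomic field and $\GG$ for $\Gal(\Q^{\rm ab}/\Q)$, which acts on the characters of every finite group.

\begin{thmA}[Navarro]
If $C$ is a Carter subgroup of a finite solvable group $G$, then there is a $\GG$-equivariant bijection $\Head(G)\to\Lin(C)$. In particular, if $\chi$ corresponds to $\lambda$, then $\Q(\chi)=\Q(\lambda)=\Q_{o(\lambda)}$.
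\end{thmA}

We know of two earlier proofs. The one in \cite{N25} starts from the correspondence and the extendibility criterion in Theorem 3.1 of \cite{Is22}, and treats the three cases of the Going-Down theorem separately. In the fully ramified case, a further induction leads to a coprime situation, which is settled by Theorem 9.1 of \cite{Is73} and the rationality of the canonical character constructed there. A.~Arranz (\cite{A26}) has since proved a stronger theorem, which gives the equivariant form above and also isomorphisms of character triples. His argument has the same cases, and uses \cite{Is82} in addition.

Our proof has no division into cases and uses none of these results. Apart from the recursive description of $\Head(G)$, which serves here as the definition, it needs only textbook facts. The idea is the following. When we descend through a $p$-chief factor $K/L$, we must match certain characters $\chi$ of $KC$ with characters $\psi$ of $LC$. The group $C$ acts on the space of $L$-homomorphisms between their modules, and the dimension of this space is a power of $p$. We shall see that the Sylow $p$-subgroup of $C$ acts by scalars. So we can single out $\psi$ by asking that this subgroup act trivially and that $C$ act with determinant $1$. Both requirements are visibly Galois invariant.

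The projective action on such a multiplicity space, and its normalization by the determinant, are not new. They are the subject of F.~Ladisch's theory of magic representations (\cite{L10}), which covers the case where the multiplicity is prime to $|LC:L|$, following work of E.~C.~Dade and P.~Schmid. What we add is Lemma \ref{lift}, which lets the same normalization work for Carter subgroups without that coprimeness. The descent along a chief series is as in \cite{Is22} and \cite{N25}.

At the end we point out that the bijection can be defined without making any choices.

\section{The key correspondence}

Our notation for characters follows \cite{Is}. For $N\trianglelefteq G$ and $C\le G$, the set of $C$-invariant members of $\Irr(N)$ is $\Irr_C(N)$, and
$$\Ext(G|N)=\{\chi\in\Irr(G)\mid \chi_N\in\Irr(N)\}.$$

Two standard facts on the action of a $p'$-group $Q$ on an abelian $p$-group $V$ will be needed. The first is Fitting's decomposition $V=[V,Q]\times\cent VQ$. It shows that $\cent VQ=1$ if and only if $[V,Q]=V$, so this condition passes to $Q$-invariant subgroups, to their quotients, and to $\Irr(V)$. The second is Glauberman's lemma (13.8 and 13.9 of \cite{Is}), in this form: if $\cent VQ=1$ and $V\rtimes Q$ acts on a set on which $V$ is transitive, then $Q$ fixes exactly one point.

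We assume the following throughout this section.

\begin{hyp}\label{hyp}
The finite group $G$ has normal subgroups $L\subseteq K$ such that $V=K/L$ is an abelian $p$-group. Also $G=KC$, where $C=P\times Q$ for a $p$-group $P$ and a $p'$-group $Q$, and
$$[V,P]=1,\qquad \cent VQ=1.$$
We put $H=LC$.
\end{hyp}

Note that $G=KH$ and $K\cap H=L$, since the $p$-group $(K\cap H)/L$ lies in $LP/L$ and is therefore centralized by $Q$. The first lemma is well known (compare Theorem 3.1 of \cite{Is22}).

\begin{lem}\label{inv}
The relation of lying over is a bijection between $\Irr_C(K)$ and $\Irr_C(L)$.
\end{lem}

\begin{proof}
If $\theta\in\Irr_C(K)$, then $V$ is transitive on the irreducible constituents of $\theta_L$. If $\varphi\in\Irr_C(L)$, then $\Irr(V)$ is transitive, by multiplication, on the irreducible constituents of $\varphi^K$: for any one of them, say $\eta$, they all occur in $(\eta_L)^K=\sum_{\mu\in\Irr(V)}\mu\eta$. By Glauberman's lemma, $Q$ has a unique fixed point on each of these two sets. As $Q\trianglelefteq C$, this point is fixed by $C$.
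\end{proof}

Fix $\theta\in\Irr_C(K)$ lying over $\varphi\in\Irr_C(L)$, together with left modules $A$ and $B$ affording $\theta$ and $\varphi$. The dimension of
$$W=\Hom_L(B,A)$$
divides $\theta(1)/\varphi(1)$, which divides $|K:L|$ by Corollary 11.29 of \cite{Is}. So it is a power of $p$.

Let $g$ lie in the stabilizer $G_\varphi\supseteq H$. We call $a\in\GL(A)$ a {\sl $g$-operator} if $aka^{-1}=gkg^{-1}$ on $A$ for all $k\in K$, and we define $g$-operators $b\in\GL(B)$ in the same way, with $L$ in place of $K$. They exist because $g$ fixes $\theta$ and $\varphi$, and they are unique up to scalars by Schur's lemma. Such a pair acts on $W$ by $w\mapsto awb^{-1}$, and this defines a homomorphism
$$\pi:G_\varphi\to\PGL(W).$$
Its kernel contains $L$, since for $l\in L$ we can take $a$ and $b$ to be the actions of $l$.

\begin{lem}\label{lift}
The restriction of $\pi$ to $H$ lifts to a unique homomorphism $\rho:H\to\SL(W)$ that is trivial on $LP$.
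\end{lem}

\begin{proof}
Let $U=K_\varphi/L$. Evaluation identifies $B\otimes W$ with the $\varphi$-homogeneous component of $A$, which is a simple $K_\varphi$-module by Clifford's theorem. A $\pi(U)$-invariant subspace $W_0$ of $W$ gives a $K_\varphi$-submodule $B\otimes W_0$. Hence $\pi(U)$ is irreducible on $W$.

For $g\in G_\varphi$, let $\hat g\in\GL(W)$ represent $\pi(g)$. Take $x\in P$. Modulo $L$, the element $x$ centralizes $K_\varphi Q$. Thus the commutator $[\hat x,\hat g]$ is a scalar for $g\in K_\varphi Q$, and $g\mapsto[\hat x,\hat g]$ is a linear character of $K_\varphi Q/L$. This character is trivial on $U$, because $U=[U,Q]$. By Schur's lemma, $\hat x$ is a scalar.

Therefore $\pi(LP)=1$, and $\pi(H)$ is a $p'$-group. The kernel $Z$ of the surjection $\SL(W)\to\PGL(W)$ is central of order $\dim W$, a power of $p$. By the Schur--Zassenhaus theorem, the preimage of $\pi(H)$ in $\SL(W)$ is $Z\times R$, where $R$ is a $p'$-group that maps isomorphically onto $\pi(H)$. This gives $\rho$. It is unique, since any lift that is trivial on $LP$ has its image in $R$.
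\end{proof}

\begin{thm}\label{key}
Under Hypothesis \ref{hyp}, there is a $\GG$-equivariant bijection ${}^*:\Ext(G|K)\to\Ext(H|L)$ such that $\chi_K$ lies over $(\chi^*)_L$.
\end{thm}

\begin{proof}
For $\chi\in\Ext(G|K)$ and $\psi\in\Ext(H|L)$, the group $H$ acts on the space of $L$-homomorphisms from a module affording $\psi$ to one affording $\chi$. The character of this action is
$$\Psi(h)=\frac1{|L|}\sum_{y\in hL}\chi(y)\psi(y^{-1}).$$
Say that $\chi$ and $\psi$ are {\sl matched} if
$$\Psi\ne0,\qquad P\subseteq\ker\Psi,\qquad \det\Psi=1_H.$$
Applying $\sigma\in\GG$ to $\chi$ and $\psi$ replaces $\Psi$ by $\Psi^\sigma$, so this relation is $\GG$-invariant. We show that it is a bijection.

The characters $\chi_K$ and $\psi_L$ are $C$-invariant, and $\Psi\neq0$ exactly when the first lies over the second. By Lemma \ref{inv}, we may therefore fix $\theta$, $\varphi$, $A$, $B$ as above, and compare the extensions of $\theta$ to $G$ with those of $\varphi$ to $H$.

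Call a representation of $H$ on $A$ or on $B$ {\sl admissible} if it extends the given action of $L$ and sends every $h\in H$ to an $h$-operator. The extensions of $\varphi$ are afforded by the admissible $\beta:H\to\GL(B)$. Since $G=KH$ and $K\cap H=L$, the extensions of $\theta$ are afforded by the maps $kh\mapsto k\alpha(h)$ with $\alpha:H\to\GL(A)$ admissible. In both cases distinct admissible representations give distinct characters, because an equivalence commutes with $L$ (respectively $K$) and so is a scalar. By Lemma \ref{lift}, the characters given by $\alpha$ and $\beta$ are matched if and only if
\begin{equation}\label{match}
\alpha(h)\,w\,\beta(h)^{-1}=\rho(h)(w)\qquad\text{for all } w\in W
\end{equation}
holds for every $h\in H$.

Suppose that $\alpha$ is admissible. For each $h$ there is exactly one $h$-operator $\beta(h)$ satisfying \eqref{match}, since only a scalar has to be adjusted. The product $\beta(h)\beta(h')$ satisfies the equation for $hh'$, and the action of $l\in L$ on $B$ satisfies it for $l$. By uniqueness, $\beta$ is admissible. In the same way, each admissible $\beta$ determines exactly one admissible $\alpha$.
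\end{proof}

\section{Head characters}

Let $C$ be a Carter subgroup of a finite solvable group $G$. Let $K$ be the nilpotent residual of $G$, that is, the least normal subgroup with nilpotent quotient, and put $L=K'$ and $H=LC$. Then $G=KC$ (\cite{C61}), and $C$ is a Carter subgroup of $H$. If $G$ is not nilpotent, then neither is $G/L$, and so $H<G$.

\begin{lem}\label{step}
Each $\theta\in\Irr_C(K)$ lies over exactly one $\theta'\in\Irr_C(L)$, and there is a $\GG$-equivariant bijection ${}^*:\Ext(G|K)\to\Ext(H|L)$ with $(\chi^*)_L=(\chi_K)'$.
\end{lem}

\begin{proof}
Let $V=K/L$. The group $G/[K,C]L$ is nilpotent, since the image of $K$ is central in it. Hence $[V,C]=V$. Given a prime $p$, write $C=P\times Q$ with $P$ a Sylow $p$-subgroup of $C$, and let $V_p$ be the Sylow $p$-subgroup of $V$. By Fitting's decomposition, $D=\cent{V_p}Q$ has a $C$-invariant complement in $V$. Thus $D=[D,C]=[D,P]$, which forces $D=1$. So $Q$ has no nontrivial fixed point on any $C$-invariant $p$-section of $V$.

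Take a series $L=K_0<\dots<K_n=K$ whose factors are chief factors of $G=KC$. As $V$ is abelian, $C$ acts irreducibly on each of them. If $K_i/K_{i-1}$ is a $p$-group, then the fixed points of $P$ on it form a nontrivial $C$-invariant subgroup, so $P$ centralizes it. Hence Hypothesis \ref{hyp} holds for $K_{i-1}\subseteq K_i$ in $K_iC$. Going down the series, Lemma \ref{inv} produces $\theta'$, and Theorem \ref{key} produces an equivariant bijection such that $\chi_K$ lies over the $C$-invariant character $(\chi^*)_L$.

Only the uniqueness of $\theta'$ remains. If $\varphi\in\Irr(L)$ and $\varphi^k$ are both $C$-invariant, where $k\in K$, then $C$ fixes the image of $k$ in $K/K_\varphi$. By the first paragraph this image is trivial, and $\varphi^k=\varphi$.
\end{proof}

We use the same description of the head characters as \cite{N25} (see Theorem 4.3(b) of \cite{N22}). If $G$ is nilpotent, then $\Head(G)=\Lin(G)$. Otherwise,
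$$\Head(G)=\{\chi\in\Ext(G|K)\mid (\chi_K)'\text{ lies under some member of }\Head(H)\}.$$
In either case, head characters restrict irreducibly to the nilpotent residual, and this restriction decides whether a character is a head character.

\begin{proof}[Proof of Theorem A]
We use induction on $|G|$. For nilpotent $G$ we have $G=C$ and we take the identity map, so assume that $H<G$.

Since $H/L$ is nilpotent, $L$ contains the nilpotent residual of $H$. By the remark just made, $\Head(H)\subseteq\Ext(H|L)$, and $\psi\in\Ext(H|L)$ belongs to $\Head(H)$ if and only if $\psi_L$ lies under some member of $\Head(H)$. Taking $\psi=\chi^*$ as in Lemma \ref{step}, we see that $\chi\in\Head(G)$ if and only if $\chi^*\in\Head(H)$. By induction, $\Head(H)$ is a $\GG$-set isomorphic to $\Lin(C)$, and so the same is true of $\Head(G)$.

Corresponding characters have the same stabilizer in $\GG$, and therefore the same field of values.
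\end{proof}

Finally, Navarro observes in \cite{N25} that no canonical bijection between $\Head(G)$ and $\Lin(C)$ was known. The only choice on which ours can depend is that of the series in Lemma \ref{step}, and this choice can be avoided, because Theorem \ref{key} does not require a chief factor. Starting from $K$, follow each term $M>L$ by the least $C$-invariant subgroup $M_0\supseteq L$ of $M$ such that $M/M_0$ is a $p$-group centralized by the Sylow $p$-subgroup of $C$, where $p$ is the smallest prime dividing $|M:L|$. Then $M_0<M$, and Hypothesis \ref{hyp} holds at every step. The resulting bijection is determined by the pair $(G,C)$, so it also commutes with every automorphism of $G$ that stabilizes $C$.

\end{document}
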